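\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\begin{trivlist} \item[]{\it Proof---}}
{\par\hfill $\square$\end{trivlist}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{{\cal H}}
\renewcommand{\d}{{\rm d}}
\newcommand{\dc}{{\rm d}^{\rm c}}
\newcommand{\ddc}{{\rm dd}^{\rm c}}
\newcommand{\cc}{{\rm c}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\ov}{\overline}
\title{Lelong numbers and fine analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a local form of Siu's theorem for positive plurisubharmonic currents.
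If $T$ is such a current, of bidimension $(p,p)$ on any complex manifold, then
for every $c\geq0$ the set where its Lelong number exceeds $c$ is a countable
union of sets of dimension at most $p$ which are analytic for the plurifine
topology. This topology cannot be avoided, even when $\ddc T=0$: every finely
holomorphic graph in one variable occurs locally. We also answer in the negative
a question of Dinh on currents whose non-zero Lelong numbers are bounded from
below.
\end{abstract}

\section{Introduction}

Let $T$ be a positive current of bidimension $(p,p)$ on a complex manifold $V$
of dimension $n$, with $1\leq p\leq n-1$. One says that $T$ is
{\it plurisubharmonic} (psh) when $\ddc T\geq0$ and {\it pluriharmonic} when
$\ddc T=0$. Such currents replace closed ones in the study of laminations,
polynomial hulls and non-K\"ahler manifolds. They have a Lelong number
$\nu(T,x)$ at each point \cite{Skoda,AB}. The subject of this paper is the shape
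of the sets $\{\nu(T,\cdot)>c\}$.

When $T$ is closed, Siu's theorem \cite{Siu} says that
$\{\nu(T,\cdot)\geq c\}$ is analytic for $c>0$. So $\{\nu(T,\cdot)>c\}$ is a
countable union of analytic sets for $c\geq0$. For psh currents, Dinh
\cite{Dinh} extended a theorem of King by showing that the support of $T$ is
analytic if $\nu(T,\cdot)\geq\delta>0$ on a dense subset of it. He left open the
description of $\{\nu(T,\cdot)>0\}$ in general. In particular, he asked whether
this set is analytic when the non-zero Lelong numbers are bounded from below.
Recently, Dinh, D.-B.~Nguyen and V.-A.~Nguy\^en \cite{DNN} obtained Siu's theorem
for pluriharmonic currents on compact K\"ahler manifolds. Their proof is global:
it uses the duality between the pseudoeffective and movable cones to compare $T$
with a closed current.

We describe the level sets with no assumption on $V$, $p$ or $T$. Our main
result (Theorem 1) is that {\it for every $c\geq0$, the set
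$\{\nu(T,\cdot)>c\}$ is a countable union of fine analytic sets of dimension at
most $p$}. These are branched covers like ordinary analytic sets, but the base is
open for the plurifine topology and the defining functions are finely
holomorphic. It follows that $\{\nu(T,\cdot)>0\}$ is locally pluripolar. It also
follows that fine analytic curves are dense in a polynomial hull wherever the
hull has $\sigma$-finite area, away from the original compact set.

Fine holomorphy is exactly what is needed. We show that every finely holomorphic
graph in one variable lies, locally, in the set of positive Lelong numbers of a
pluriharmonic current (Theorem 2). A series of Borel's type then gives a
pluriharmonic current for which $\{\nu(T,\cdot)>0\}$ is not contained in any
countable union of analytic sets of dimension at most $p$. So a comparison with
closed currents is impossible in the local setting. A second example shows that
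the answer to Dinh's question is no.

The proof rests on a monotonicity formula in the scale variable. It implies that
the sum of $\nu(T,\cdot)$ and a psh function has only finitely many peaks. The
kernel we use is a form of the Lelong--Skoda transform, which Vigny \cite{Vigny}
applied to pluriharmonic currents. Cutting off at the scale where the density
drops below a given level is in the spirit of Kiselman's attenuation of
singularities \cite{Kiselman}. To separate the sheets of a level set, we use the
logarithm of their mutual distances, as is classical for analytic multifunctions
\cite{Aupetit}.

\section{Fine analytic sets}

The {\it plurifine topology} of $\C^k$ is the coarsest topology for which all psh
functions on open sets are continuous. We write ``fine'' for ``plurifine''. The
trace of a finely open set on a complex line is finely open in that line. The
next two facts can be found in \cite{BT}.
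\begin{itemize}
\item[(F1)] The sets $\{z\in D,\ v(z)>0\}$, with $D$ a ball and $v$ psh on $D$,
form a basis of the fine topology. Hence a non-empty finely open set has positive
Lebesgue measure. Two finely continuous functions which agree almost everywhere
on such a set agree everywhere on it.
\item[(F2)] If two bounded subharmonic functions on a disc agree on a finely open
set $U$, their Laplacians have the same restriction to $U$.
\end{itemize}

A function on a finely open set $U\subset\C$ is {\it finely holomorphic} if each
point has a compact fine neighbourhood in $U$ on which the function is a uniform
limit of functions holomorphic near that compact set. We need the following
criterion \cite{DG,Fuglede}.
\begin{itemize}
\item[(F3)] Let $g$ be a finely continuous function of class $W^{1,2}_{\rm loc}$
on a disc. If $\partial g/\partial\ov z=0$ almost everywhere on a finely open
subset $U$, then $g$ is finely holomorphic on $U$.
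\end{itemize}

\begin{definition}\rm
A function on a finely open set of $\C^k$ is {\it finely holomorphic} if it is
finely continuous and its restriction to every complex line is finely
holomorphic.
\end{definition}

These are the weakly plurifinely holomorphic functions of El Kadiri, Fuglede and
Wiegerinck \cite{EFW}. On an ordinary open set they are the holomorphic
functions.

\begin{definition}\rm
A subset $X$ of $V$ is a {\it fine analytic set of dimension $k\geq1$} if, in some
local coordinates $(z,w)\in\C^k\times\C^{n-k}$,
$$X=\big\{(z,w_l(z)),\ z\in U,\ 1\leq l\leq j\big\}.$$
Here $U\subset\C^k$ is non-empty and finely open, and $w_1(z),\ldots,w_j(z)$ is an
unordered family of points, possibly with repetitions. We require that
$z\mapsto\sum_l f(w_l(z))$ be finely holomorphic on $U$ for every polynomial $f$.
We call $U$ the {\it base} of $X$. A fine analytic set of dimension $0$ is a
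point.
\end{definition}

If $U$ is open in the usual sense, this is the standard presentation of an
analytic set of pure dimension $k$ as a branched cover.

\section{A maximum principle for Lelong numbers}

We normalize $\dc$ so that $\ddc=\frac i\pi\partial\ov\partial$, and we put
$\beta:=\frac12\ddc|x|^2$. For a real $1$-form $\xi$, the form $\xi^\cc$ is
defined by the pointwise linear rule $(\d g)^\cc=\dc g$. Thus
$\xi\wedge\xi^\cc\geq0$.

Let $T$ be a positive psh current of bidimension $(p,p)$ on an open set of $\C^n$.
By the Lelong--Jensen formula \cite{Skoda,AB}, the ratio
$r^{-2p}\int_{|y-x|<r}T\wedge\beta^p$ is non-decreasing in $r$, and the measure
$T\wedge(\ddc\log|y-x|)^p$ has finite mass in a punctured neighbourhood of $x$.
The limit of the ratio at $r=0$ is $\nu(T,x)$. It is independent of the
coordinates \cite{AB}. For $t>0$, the set $\{\nu(T,\cdot)\geq t\}$ is closed and
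its Hausdorff measure $\H^{2p}$ is locally finite \cite[Proposition 4]{Dinh}.

We will have to restrict the function $\nu(T,\cdot)$ to subspaces and to add
several copies of it. The following class is stable under both operations. A dot
denotes the derivative in $s$.

\begin{definition}\rm
A real function $\nu$ on an open set of $\C^m$ is {\it admissible} if there are
real functions $\nu_s$, real $1$-forms $\theta_s$ and real $(1,1)$-forms $R_s$,
smooth in the point and in $s\leq0$, such that
\begin{itemize}
\item[(a)] $\dot\nu_s>0$, $\nu_s\to\nu$ pointwise as $s\to-\infty$, and
$|\d\nu_s|=O(e^{-s})$ locally uniformly;
\item[(b)] $\dot\nu_sR_s\geq\theta_s\wedge\theta_s^\cc$;
\item[(c)] $\dot R_s+\ddc\nu_s-\d\theta_s^\cc+\dc\theta_s\geq0$.
\end{itemize}
\end{definition}

An admissible function is upper semicontinuous, and its pull-back by a
holomorphic map is admissible. By completing the square, (b) is equivalent to
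\begin{equation}\label{block}
R_s-\theta_s\wedge\xi^\cc-\xi\wedge\theta_s^\cc+\dot\nu_s\,\xi\wedge\xi^\cc\geq0
\quad\mbox{for every real covector }\xi.
\end{equation}
This condition is linear in $(\nu_s,\theta_s,R_s)$. So a sum of admissible
functions is admissible.

\begin{proposition}
Let $T$ be a positive psh current of bidimension $(p,p)$ on an open set
$V\subset\C^n$. Then $\nu(T,\cdot)$ is admissible on every open set $W\Subset V$.
\end{proposition}

\begin{proof}
Choose a test function $\chi\geq0$ on $V$ equal to $1$ near $\ov W$. Put
$S:=\chi T$, regarded as a current in the variable $y$. For $x\in W$ define
$$L:=\frac12\log\big(|x-y|^2+e^{2s}\big),\qquad \alpha:=\ddc L,\qquad
\mu:=\dot L=\frac{e^{2s}}{|x-y|^2+e^{2s}}.$$
The differentials are taken in $(x,y)$, so $\dot\alpha=\ddc\mu$. Write $\int_y$
for the push-forward by $(x,y)\mapsto x$, and set
$$\nu_s:=(p+1)\int_y\mu\,\alpha^p\wedge S,\qquad
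\theta_s:=(p+1)\int_y\d\mu\wedge\alpha^p\wedge S,\qquad
R_s:=\int_y\alpha^{p+1}\wedge S.$$
The current $\ddc S-\chi\,\ddc T$ has compact support disjoint from $\ov W$. Near
that support, $\mu$ is $O(e^{2s})$ and $\alpha$ is bounded, with all derivatives.
Since $\ddc T\geq0$, there is a constant $C$ such that on $W$
\begin{equation}\label{errors}
\int_y\mu\,\alpha^p\wedge\ddc S\geq-Ce^{2s}\beta,\qquad
\int_y\mu^2\alpha^{p-1}\wedge\ddc S\geq-Ce^{2s}.
\end{equation}

Consider first (c). For $Z:=\alpha^p\wedge S$, the Leibniz rule gives
$$\ddc\mu\wedge Z+\ddc(\mu Z)-\d(\dc\mu\wedge Z)+\dc(\d\mu\wedge Z)=\mu\,\ddc Z.$$
Pushing forward, we obtain
\begin{equation}\label{c}
\dot R_s+\ddc\nu_s-\d\theta_s^\cc+\dc\theta_s=(p+1)\int_y\mu\,\alpha^p\wedge\ddc S.
\end{equation}

Now consider (b). The function $L$ is psh in $(x,y,\zeta)$ when $s=\Re\zeta$. So
for every real covector $\xi$ at $x$, the $(1,1)$-form
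$$Q:=\alpha-\d\mu\wedge\xi^\cc-\xi\wedge\dc\mu+\dot\mu\,\xi\wedge\xi^\cc$$
is positive. Expanding the inequality $\int_yQ^{p+1}\wedge S\geq0$ gives
(\ref{block}) with $\dot\nu_s$ replaced by
$$\lambda_s:=(p+1)\int_y\big(\dot\mu\,\alpha^p
-p\,\d\mu\wedge\dc\mu\wedge\alpha^{p-1}\big)\wedge S.$$
In particular $\lambda_s\geq0$. An integration by parts in $y$ gives
\begin{equation}\label{b}
\dot\nu_s-\lambda_s=p(p+1)\int_y\ddc(\mu^2/2)\wedge\alpha^{p-1}\wedge S
=\frac{p(p+1)}2\int_y\mu^2\alpha^{p-1}\wedge\ddc S.
\end{equation}
Add $C'e^{2s}$ to $\nu_s$ and $C'e^{2s}\beta$ to $R_s$, with $C'$ large. By
(\ref{errors}), (\ref{c}) and (\ref{b}), we then have (b), (c) and $\dot\nu_s>0$.

It remains to check the rest of (a). Fix $x$ and put $r:=e^s$, $t:=|y-x|^2$. As
forms in $y\not=x$,
$$\mu\,\alpha^p=\frac{r^4}{(t+r^2)^{p+2}}\,\beta^p
+\mu(1-\mu)^{p+1}(\ddc\log|y-x|)^p.$$
The current $T$ has no mass at $x$. By dominated convergence, the contribution of
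the last term to $\nu_s(x)$ tends to $0$. The mass of $S\wedge\beta^p$ on
$\{|y-x|^2<t\}$ is $(\nu(T,x)+o(1))t^p$ as $t\to0$. So the contribution of the
first term tends to
$$(p+1)\,\nu(T,x)\int_0^\infty\frac{p\,\tau^{p-1}\,\d\tau}{(1+\tau)^{p+2}}
=\nu(T,x).$$
Finally, the $x$-derivatives of the coefficients of $\mu\alpha^p$ are
$O(r(t+r^2)^{-p-1})$. The mass of $S$ on $\{|y-x|^2<t\}$ is $O(t^p)$, uniformly
for $x\in W$. Hence $|\d\nu_s|=O(1/r)$.
\end{proof}

The next proposition is the key estimate.

\begin{proposition}
Let $G\subset\C^m$ be a bounded open set. Let $\nu$ be admissible and $\varphi$
continuous and psh on a neighbourhood of $\ov G$, with $\nu+\varphi<0$ on
$\partial G$. Then for every $\epsilon>0$ the set
$\{x\in G,\ \nu(x)+\varphi(x)\geq\epsilon\}$ is finite.

More precisely, choose $s_0$ with $\nu_{s_0}+\varphi<0$ on $\partial G$ and $M$
with $R_{s_0}\leq M\beta$ on $G$. Then this set has at most $C_G(M/\epsilon)^m$
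points, where $C_G$ depends only on $G$.
\end{proposition}

\begin{proof}
The compact sets $\{\nu_s+\varphi\geq0\}\cap\partial G$ decrease to the empty set
as $s\to-\infty$, so $s_0$ exists. Replacing $\varphi$ by a convolution, which is
slightly larger, we may assume that $\varphi$ is smooth. Fix a smooth
non-decreasing function $F$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[\epsilon/2,+\infty)$.

Let $\psi\leq\varphi$ be a smooth function and $\Omega$ a smooth closed positive
$(m-1,m-1)$-form, both defined near $\ov G$. For $s\leq s_0$ put
$$v:=\nu_s+\psi,\qquad I(s):=\int_GF(v)\,R_s\wedge\Omega\geq0.$$
The function $F(v)$ vanishes near $\partial G$. By (c),
$$\dot R_s\geq\ddc\psi-\ddc v+\d\theta_s^\cc-\dc\theta_s.$$
So Stokes' formula gives
\begin{eqnarray*}
\dot I(s)&\geq&\int_GF(v)\,\ddc\psi\wedge\Omega\\
&&+\int_GF'(v)\big(\dot\nu_sR_s+\d v\wedge\dc v-\d v\wedge\theta_s^\cc
-\theta_s\wedge\dc v\big)\wedge\Omega.
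\end{eqnarray*}
By (b), the form in parentheses is at least
$(\d v-\theta_s)\wedge(\d v-\theta_s)^\cc\geq0$. Therefore, for every $s_1<s_0$,
\begin{equation}\label{mono}
\int_{s_1}^{s_0}\d s\int_GF(\nu_s+\psi)\,\ddc\psi\wedge\Omega\ \leq\ I(s_0)\ \leq\
M\int_G\beta\wedge\Omega.
\end{equation}

Let $a_1,\ldots,a_q$ be distinct points of $G$ where $\nu+\varphi\geq\epsilon$.
Fix a ball $\mathbb B\supset\ov G$, and let $g$ be its pluricomplex Green function
with these poles \cite{Lelong}. This is a negative psh function, continuous off
the poles and tending to $0$ at $\partial\mathbb B$. It satisfies
$g=\log|x-a_l|+O(1)$ near $a_l$ and $(\ddc g)^m=\sum\delta_{a_l}$.

For $\Lambda$ large, put $u:=\max(g,-\Lambda)$. The measure $(\ddc u)^m$ has mass
$q$ and is carried by $\{g=-\Lambda\}$. This set lies in the union $O\subset G$ of
the open balls of centres $a_l$ and radius $C_1e^{-\Lambda}$, where $C_1$ does not
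depend on $\Lambda$. We use Cegrell's inequality \cite[Corollary 5.6]{Cegrell}:
for bounded psh functions $u,\rho$ on $\mathbb B$ with zero boundary values and
finite Monge--Amp\`ere mass,
$$\int\ddc\rho\wedge(\ddc u)^{m-1}\leq
\Big(\int(\ddc\rho)^m\Big)^{1/m}\Big(\int(\ddc u)^m\Big)^{(m-1)/m}.$$
Taking for $\rho$ the quadratic defining function of $\mathbb B$, we get
\begin{equation}\label{ceg}
\int_{\mathbb B}\beta\wedge(\ddc u)^{m-1}\leq C_2\,q^{(m-1)/m},
\end{equation}
where $C_2$ depends only on $\mathbb B$.

Let $u_\tau$ be the standard regularizations of $u$ near $\ov G$. They satisfy
$-\Lambda\leq u_\tau\leq0$. We apply (\ref{mono}) with
$$\psi:=\varphi+\frac\epsilon{4\Lambda}u_\tau,\qquad
\Omega:=(\ddc u_\tau)^{m-1},\qquad s_1:=-\Lambda/2.$$
We have $\nu_s(a_l)\geq\nu(a_l)$ and $|\d\nu_s|=O(e^{-s})$. So on $O$ and for
$s_1\leq s\leq s_0$,
$$\nu_s+\psi\geq\epsilon-\epsilon/4-O(e^{-\Lambda/2})\geq\epsilon/2$$
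when $\Lambda$ is large. Since $\ddc\varphi\geq0$, it follows that
$$\frac\epsilon{4\Lambda}\Big(s_0+\frac\Lambda2\Big)\int_O(\ddc u_\tau)^m
\leq M\int_{\ov G}\beta\wedge(\ddc u_\tau)^{m-1}.$$
The functions $u_\tau$ converge uniformly to $u$ near $\ov G$, so these measures
converge weakly. Let $\tau\to0$, use (\ref{ceg}), and then let
$\Lambda\to\infty$. We obtain $\epsilon q/8\leq MC_2q^{(m-1)/m}$, that is,
$q\leq(8C_2M/\epsilon)^m$.
\end{proof}

\begin{proposition}
Let $D\subset\C^k$ be a ball and $G\subset\C^m$ a bounded open set; we allow $m=0$
and $G=\{0\}$. Let $\nu$ be admissible and $\varphi$ continuous and psh near
$\ov D\times\ov G$. Assume that $\nu+\varphi\leq t$ on $\ov D\times\partial G$, and
put
$$\Phi(z):=\max\Big(t,\ \max_{w\in\ov G}\,(\nu+\varphi)(z,w)\Big).$$
Then, for every complex line $L$, the function
$$\Phi_L(z):=\limsup_{z'\to z,\ z'\in L\setminus\{z\}}\Phi(z')$$
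is subharmonic on $L\cap D$ and equals $\Phi$ outside a countable set. Moreover,
$\Phi$ is equal almost everywhere on $D$ to a psh function.
\end{proposition}

\begin{proof}
The functions $\Phi$ and $\Phi_L$ are bounded and upper semicontinuous, and
$t\leq\Phi_L\leq\Phi$ on $L\cap D$. For each rational $r$, the points where
$\Phi_L<r\leq\Phi$ are isolated in $\{\Phi\geq r\}\cap L$. So $\Phi_L=\Phi$ outside
a countable set.

Suppose that $\Phi_L$ is not subharmonic. Then there are a disc
$D_1\Subset L\cap D$, a harmonic polynomial $h$, a point $z_1\in D_1$ and
$\epsilon>0$ such that $\Phi_L\leq h$ on $\partial D_1$ and
$\Phi_L(z_1)>h(z_1)+2\epsilon$. Note that $h\geq t$ on $D_1$. The set
$\{\Phi\geq h+\epsilon\}\cap L$ has no accumulation point on $\partial D_1$. Hence
it misses the boundary of some slightly smaller disc $D_2\ni z_1$. The function
$\nu+\varphi-h-\epsilon$ is then negative on $\partial(D_2\times G)$. By
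Proposition 2, we have $\nu+\varphi\geq h+2\epsilon$ at only finitely many points
of $D_2\times G$. This contradicts $\Phi_L(z_1)>h(z_1)+2\epsilon$.

By Fubini's theorem, the Laplacian of the distribution $\Phi$ in any complex
direction is positive. This gives the last assertion.
\end{proof}

\section{Level sets of the Lelong number}

Manifolds are assumed to be second countable. Here is the main result.

\begin{theorem}
Let $T$ be a positive plurisubharmonic current of bidimension $(p,p)$ on a complex
manifold $V$ of dimension $n$, with $1\leq p\leq n-1$. Then for every $c\geq0$ the
set $\{x\in V,\ \nu(T,x)>c\}$ is the union of an at most countable family of fine
analytic sets of dimension at most $p$.

The family can be chosen so that, for each member of positive dimension, the
function $z\mapsto\sum_l\nu\big(T,(z,w_l(z))\big)$ is equal almost everywhere on
the base to a psh function.
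\end{theorem}

\begin{remark}\rm
For closed currents \cite{Siu}, and for pluriharmonic currents on compact K\"ahler
manifolds \cite{DNN}, ordinary analytic sets suffice. We do not use these
theorems.
\end{remark}

By Proposition 1, we may assume that $V$ is open in $\C^n$ and that
$\nu:=\nu(T,\cdot)$ is admissible on $V$. Put $E_t:=\{\nu\geq t\}$. We first
construct fine analytic sets inside the level sets. Then we show that countably
many of them are enough.

A {\it box} consists of linear coordinates $(z,w)\in\C^k\times\C^{n-k}$ with
$1\leq k\leq p$, balls $D\subset\C^k$ and $B\subset\C^{n-k}$ with
$\ov D\times\ov B\subset V$, and numbers $b,\delta>0$ such that
\begin{equation}\label{box}
\nu\leq b\ \mbox{ on }\ov D\times\ov B,\qquad
\nu\leq b-\delta\ \mbox{ on }\ov D\times\partial B.
\end{equation}
Fix a box. For $i\geq1$ and $\psi$ the real part of a polynomial in $(z,w)$, define
$$S_i^\psi(z):=\max\Big(-\frac\delta2,\
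\sup\sum_{l=1}^i(\nu-b+\psi)(z,w_l)\Big).$$
The supremum is taken over all families of $i$ {\it distinct} points
$w_1,\ldots,w_i$ of $B$.

\begin{lemma}
Let $D'\subset D$ be a ball such that $|\psi|\leq\delta/(2i)$ on $D'\times B$. Then
$S_i^\psi$ is equal almost everywhere on $D'$ to a bounded psh function
$u_i^\psi$.
\end{lemma}

\begin{proof}
The function $\sum_l\nu(z,w_l)$ is admissible near $\ov{D'}\times\ov B^{\,i}$. For
$\eta>0$ consider the continuous psh function
$$\varphi_\eta:=\sum_{l=1}^i\big(\psi(z,w_l)-b\big)
+\max\Big(-\delta,\ \eta\sum_{l<l'}\log\frac{|w_l-w_{l'}|}{{\rm diam}\,B}\Big).$$
By (\ref{box}), we have $\sum_l\nu(z,w_l)+\varphi_\eta\leq-\delta/2$ if one of the
points $w_l$ lies on $\partial B$. The same bound holds if two of them coincide.
Apply Proposition 3 with $G=B^i$ and $t=-\delta/2$. The resulting functions $\Phi$
are uniformly bounded and almost everywhere equal to psh functions. They increase
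to $S_i^\psi$ as $\eta$ decreases to $0$. The lemma follows.
\end{proof}

Write $S_i:=S_i^0$, $u_i:=u_i^0$ and $S_0=u_0:=0$. For $j\geq1$, the set
$$U_j:=\big\{z\in D,\ u_j(z)>-\delta/4,\ \ u_{j-1}(z)+u_{j+1}(z)<2u_j(z)\big\}$$
is finely open. The second inequality expresses a gap between the $j$ largest
values of $\nu$ on the fibre and the other values.

\begin{lemma}
If $U_j$ is non-empty, it is the base of a fine analytic set
$$X_j=\{(z,w_l(z)),\ z\in U_j,\ 1\leq l\leq j\}\subset
(D\times B)\cap E_{b-\delta/4},$$
which is determined by the box and by $j$. Moreover,
$\sum_l\nu(z,w_l(z))=u_j(z)+jb$ almost everywhere on $U_j$.
\end{lemma}

\begin{proof}
The set $U_j$ is the union, over $\gamma>0$, of the finely open sets
$$U^\gamma:=U_j\cap\{u_{j-1}+u_{j+1}<2u_j-\gamma\}.$$
Call a point of $U_j$ {\it good} if $S_i=u_i$ there for $i=j-1,j,j+1$. Almost every
point of $U_j$ is good.

{\it The sheets over good points.} Let $z\in U^\gamma$ be good. By Proposition 2,
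only finitely many $w\in B$ satisfy $\nu(z,w)>b-\delta/4$. Since
$S_j(z)>-\delta/4$ and $\nu\leq b$, there are at least $j$ of them. Let
$w_1(z),\ldots,w_j(z)$ be $j$ such points with the largest values of $\nu$, in
decreasing order of these values. Then $S_j(z)=\sum_l(\nu(z,w_l(z))-b)$, and
$S_{j-1}(z)$ is the same sum without its last term. For any other point $w\in B$,
$$\nu(z,w)-b\leq S_{j+1}(z)-S_j(z)<S_j(z)-S_{j-1}(z)-\gamma
=\nu(z,w_j(z))-b-\gamma.$$
So the set $\{w_1(z),\ldots,w_j(z)\}$ is unique. Put
$\kappa:=\min(\gamma/2,\delta/(4j))$. The gap just found shows that the same family
realizes $S_j^\psi(z)$ whenever $|\psi|\leq\kappa$ on $\{z\}\times B$. For such
$\psi$ we therefore have
\begin{equation}\label{lin}
S_j^\psi(z)=u_j(z)+\sum_{l=1}^j\psi(z,w_l(z)).
\end{equation}

{\it Extension to $U_j$.} Let $f$ be a polynomial in $w$ with $|f|\leq\kappa$ on
$B$. Put
$$g:=\big(u_j^{\Re f}-u_j\big)+\sqrt{-1}\,\big(u_j^{\Im f}-u_j\big).$$
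This is a linear combination of bounded psh functions on $D$, so it is finely
continuous. By (\ref{lin}), $g=\sum_lf(w_l)$ almost everywhere on $U^\gamma$. By
scaling and (F1), for every polynomial $f$ there is a unique finely continuous
function $P_f$ on $U_j$ which equals $\sum_lf(w_l)$ almost everywhere.

Let $z\in U_j$ be arbitrary. By (F1) we can find good points $z_q\to z$ such that
$\sum_lf(w_l(z_q))\to P_f(z)$ for every monomial $f$. A subsequence of the families
$(w_l(z_q))_l$ converges in $\ov B^{\,j}$. The limit satisfies
$\sum_lf(w_l)=P_f(z)$ for all $f$, and this determines it as an unordered family.
We take it as the definition of $w_1(z),\ldots,w_j(z)$ on all of $U_j$. It agrees
with the previous definition almost everywhere. Since $E_{b-\delta/4}$ is closed,
the points $(z,w_l(z))$ belong to this set. By (\ref{box}), they lie in
$D\times B$.

{\it Fine holomorphy.} It remains to prove that $g$ is finely holomorphic on
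$U^\gamma\cap L$ for every complex line $L$. Choose an affine isometric coordinate
$\zeta$ on $L$, and extend it to $\C^k$ by orthogonal projection. Let $D'\subset D$
be a ball of radius $r$ centred at a point $\zeta_0\in L$. For
$\sigma\in\{\pm1,\pm\sqrt{-1}\}$ put
$$h:=\sigma(\zeta-\zeta_0)/r,\qquad \psi:=\Re\big(h(z)f(w)\big).$$
Then $|\psi|\leq\kappa$ on $D'\times B$. By (\ref{lin}) and (F1), we have
$u_j^\psi=u_j+\Re(hg)$ at {\it every} point of $U^\gamma\cap D'$.

Restrict this identity to $L$. Its right-hand side is a difference of bounded
subharmonic functions on $L\cap D'$. Indeed, such differences form an algebra,
because the square of a non-negative subharmonic function is subharmonic. By (F2),
the Laplacian of the right-hand side is a positive measure on
$U^\gamma\cap L\cap D'$. In other words, on this set
$$\Delta u_j+\Re(h\,\Delta g)
+\frac4r\,\Re\Big(\sigma\frac{\partial g}{\partial\ov\zeta}\Big)\,\d A\geq0,$$
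where $\d A$ is the area measure of $L$. Using the four values of $\sigma$, we get
$$\Big|\frac{\partial g}{\partial\ov\zeta}\Big|\,\d A\leq
r\,\big(\Delta u_j+|\Delta g|\big)\quad\mbox{on }U^\gamma\cap L\cap D'.$$
The centre $\zeta_0$ is arbitrary and $r$ can be arbitrarily small. Hence
$\partial g/\partial\ov\zeta=0$ almost everywhere on $U^\gamma\cap L$. Bounded
subharmonic functions belong to $W^{1,2}_{\rm loc}$, so (F3) completes the proof.
\end{proof}

Now fix a point $x$ with $a:=\nu(x)>0$. Call a surjective linear map
$\pi:\C^n\to\C^k$ {\it adapted} if $x$ is an isolated point of
$E_t\cap\pi^{-1}(\pi(x))$ for some $t<a$. The identity is adapted. Let $k=k(x)$ be
the smallest integer for which an adapted map exists.

\begin{lemma}
Assume that $k\geq1$, and let $\pi:\C^n\to\C^k$ be adapted. Then $\pi(E_t\cap O)$
has positive Lebesgue measure for every $t<a$ and every neighbourhood $O$ of $x$.
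In particular, $k\leq p$. Moreover, every linear map close to $\pi$ is adapted.
\end{lemma}

\begin{proof}
Choose coordinates with $\pi(z,w)=z$, and write $x=(z_0,w_0)$. Suppose that
$\pi(E_t\cap O)$ has measure zero. After increasing $t<a$, we can find balls
$D\ni z_0$ and $B\ni w_0$, with $\ov D\times\ov B\subset O$, such that $E_t$ meets
$\{z_0\}\times\ov B$ only at $x$ and does not meet $\ov D\times\partial B$. If
$k=n$, we take $B=\{0\}$.

Apply Proposition 3 with $G=B$ and $\varphi=0$. We have $\Phi=t$ almost everywhere
on $D$. Hence $\Phi=t$ almost everywhere on $L\cap D$ for some complex line $L$
through $z_0$. The subharmonic function $\Phi_L$ is then identically equal to $t$.
Let $t<t'<a$. Since $\Phi_L(z_0)=t$, the point $z_0$ is isolated in
$\{\Phi\geq t'\}\cap L$. So $x$ is isolated in $E_{t'}\cap\pi^{-1}(L)$. Composing
$\pi$ with the quotient by the direction of $L$ gives an adapted map onto
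$\C^{k-1}$. This contradicts the choice of $k$.

For $t>0$ the set $E_t$ has locally finite $\H^{2p}$ measure, so $k\leq p$.
Finally, for some $t<a$, a small sphere centred at $x$ in the fibre of $\pi$ misses
the closed set $E_t$. The same is true for maps $\pi'$ close to $\pi$. By
Proposition 2, $x$ is isolated in the intersection of $E_{(t+a)/2}$ with its
$\pi'$-fibre.
\end{proof}

\noindent{\it End of the proof of Theorem 1---}
Call a box {\it rational} if its coordinates are defined over $\Q(\sqrt{-1})$, its
balls have rational centres and radii, and $b,\delta$ are rational. There are
countably many rational boxes.

Let $x$ be a point with $a=\nu(x)>c$. If $k(x)=0$, then $x$ is isolated in $E_t$
for some rational $t$. There are at most countably many such points. So assume that
$k=k(x)\geq1$. It is enough to find a rational box and an integer $j$ such that
$x\in X_j\subset\{\nu>c\}$.

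By Lemma 3, we can choose rational coordinates $(z,w)$ in which the projection on
$z\in\C^k$ is adapted. Write $x=(z_0,w_0)$. Choose a rational $\delta$ with
$0<\delta<a-c$ and a rational ball $B\ni w_0$ such that
\begin{equation}\label{only}
E_{a-\delta}\cap(\{z_0\}\times\ov B)=\{x\}.
\end{equation}
There is a ball $D_0\ni z_0$ such that $\nu<a-\delta$ on
$\ov D_0\times\partial B$. Apply Proposition 2 to the functions $\nu(z,\cdot)$ on
$B$, with $\varphi=\delta-a$. By compactness, $s_0$ and $M$ can be chosen
independent of $z\in\ov D_0$. So there is an integer $N$ such that, for every
$z\in D_0$, at most $N$ points $w\in B$ satisfy $\nu(z,w)\geq a-\delta/2$.

Choose a rational $b>a$ such that $\epsilon:=b-a<\delta/(4(N+1))$. By (\ref{only})
and upper semicontinuity, there is a rational ball $D$ with $z_0\in D\subset D_0$
and $\nu\leq b$ on $\ov D\times\ov B$. These data form a rational box. The choice
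of $N$ gives $u_{N+1}\equiv-\delta/2$. By Lemma 3, for each $t<a$ the set
$\{u_1\geq t-b\}$ has positive measure in every neighbourhood of $z_0$. Hence
$u_1(z_0)\geq-\epsilon$.

We claim that $z_0\in U_j$ for some $j\leq N$. Suppose not, and put
$d_i:=u_i(z_0)-u_{i-1}(z_0)$. We have $d_1\geq-\epsilon$. If $i\leq N$ and
$d_1,\ldots,d_i\geq-\epsilon$, then $u_i(z_0)>-\delta/4$. Since $z_0\notin U_i$, it
follows that $d_{i+1}\geq d_i\geq-\epsilon$. By induction,
$u_{N+1}(z_0)\geq-(N+1)\epsilon>-\delta/4$, which is absurd.

For this $j$, Lemma 2 gives
$X_j\subset E_{b-\delta/4}\subset E_{a-\delta}\subset\{\nu>c\}$. The fibre of $X_j$
over $z_0$ is non-empty, so by (\ref{only}) it is $\{x\}$. The second assertion of
the theorem is contained in Lemma 2.
\par\hfill$\square$

\begin{corollary}
For every $c\geq0$, the set $\{\nu(T,\cdot)>c\}$ either is at most countable or has
positive $\H^2$ measure. The set $\{\nu(T,\cdot)>0\}$ is locally pluripolar.
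\end{corollary}

\begin{proof}
The first assertion holds because the base of a fine analytic set has positive
measure. For the second, let $X$ be a fine analytic set of dimension
$1\leq k\leq n-1$. Let $w^1$ denote the first component of $w$. Then
$P(z,w):=\prod_l(w^1-w^1_l(z))$ is finely holomorphic on $U\times\C^{n-k}$. Its
zero set contains $X$ and has measure zero.

We use the following results of \cite{EW,EFW}. The function $\log|P|$ is weakly
plurifinely psh. On a fine domain, such a function is either identically $-\infty$
or finite outside a pluripolar set. The fine components of a finely open set are
finely open, so there are at most countably many. Hence $X$ is pluripolar, and we
conclude by Theorem 1.
\end{proof}

\begin{corollary}
A positive psh current $T$ of bidimension $(p,p)$ can be written $T=T_1+T_0$ with
$T_1$ and $T_0$ positive, where $T_1$ is carried by countably many fine analytic
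sets of dimension at most $p$, and $T_0$ gives no mass to sets of finite $\H^{2p}$
measure.
\end{corollary}

\begin{proof}
Let $T_1$ and $T_0$ be the restrictions of $T$ to $\{\nu>0\}$ and $\{\nu=0\}$. A
Radon measure vanishes on any set of finite $\H^{2p}$ measure on which its
$2p$-dimensional density is zero \cite[2.10.19]{Federer}. Apply this to the trace
measure of $T$, and use Theorem 1.
\end{proof}

A polynomial hull is an analytic curve wherever it has finite area, away from the
original compact set; see \cite[Corollary 1]{Dinh}. Here is the analogue for
$\sigma$-finite area.

\begin{corollary}
Let $K\subset\C^n$ be compact, $n\geq2$, and let $x\in\widehat K\setminus K$. Assume
that $\widehat K$ has $\sigma$-finite $\H^2$ measure near $x$. Then every
neighbourhood of $x$ contains a fine analytic set of dimension $1$ lying in
$\widehat K$.
\end{corollary}

\begin{proof}
By Duval and Sibony \cite{DS}, there is a positive current $T$ of bidimension
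$(1,1)$, supported by $\widehat K$, such that $\ddc T=-\delta_x$ outside $K$. On a
small punctured ball around $x$, this current is pluriharmonic. It is non-zero
there, since the $\ddc$ of a current supported by $\{x\}$ cannot be $-\delta_x$. On
the punctured ball we have $T=T_1$, in the notation of Corollary 2. The current
$T_1$ has no atoms. So the family given by Theorem 1 for $c=0$ has a member of
dimension $1$.
\end{proof}

\section{Examples}

The following converse shows that the class of sets in Theorem 1 is the right one.

\begin{theorem}
Let $g$ be a finely holomorphic map from a finely open set $U\subset\C$ to $\C^m$,
and let $z_0\in U$. Then there is a positive pluriharmonic current $T$ of
bidimension $(1,1)$ near $(z_0,g(z_0))$ such that $\nu(T,(z,g(z)))>0$ for all $z$
in a fine neighbourhood of $z_0$.
\end{theorem}

Let $W$ be a compact fine neighbourhood of $z_0$ on which $g$ is a uniform limit of
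holomorphic maps. By (F1), there are a disc $D\ni z_0$ and a subharmonic function
$\varphi\geq0$ near $\ov D$ with $z_0\in\{\varphi>0\}\cap D\subset W$. So Theorem 2
follows from the next lemma.

\begin{lemma}
Let $D$ be a disc and $\varphi\geq0$ a subharmonic function near $\ov D$. Let $W$
be a compact set containing $\{\varphi>0\}\cap D$. Let $g:W\to\C^m$ be the uniform
limit of maps $g_q$ holomorphic near $W$, and let $B\subset\C^m$ be a ball
containing $g(W)$. Then there is a positive pluriharmonic current $T$ of
bidimension $(1,1)$ on $D\times B$ such that $\nu(T,(z,g(z)))\geq\varphi(z)$ for
all $z\in W\cap D$.
\end{lemma}

\begin{proof}
On $D$, both $\varphi$ and the finite measure $\sigma:=\ddc\varphi$ are supported
by $W$. So $T_q:=\varphi(z)[{\rm graph}(g_q)]$ is a positive current on
$D\times\C^m$, with $\ddc T_q=({\rm id},g_q)_*\sigma\geq0$. For a test function
$\chi\geq0$ on $D$, the current $\ddc(\chi\varphi)$ is a finite signed measure
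supported by $W$, and
$$\int\chi\varphi\,\ddc|g_q|^2=\int|g_q|^2\,\ddc(\chi\varphi).$$
Hence the masses of the $T_q$ are locally bounded. Let $T_\infty$ be a limit of a
subsequence. Then $\ddc T_\infty=({\rm id},g)_*\sigma$. We have
$\nu(T_q,(z,g_q(z)))=\varphi(z)$ for $z\in W\cap D$. By the monotonicity of the mass
ratios, $\nu(T_\infty,(z,g(z)))\geq\varphi(z)$.

Fix a unit vector $e\in\C^m$ and $R>{\rm diam}\,B$. For $z\in W\cap D$, let $G_z$ be
the current of integration on the line $\zeta\mapsto(z,g(z)+\zeta e)$ with weight
$\log(R/|\zeta|)$. On $D\times B$ it is positive, its mass is bounded independently
of $z$, and $\ddc G_z=-\delta_{(z,g(z))}$. The current
$T:=T_\infty+\int G_z\,\d\sigma(z)$ has the required properties.
\end{proof}

\begin{example}\rm
We construct a positive pluriharmonic current in a domain of $\C^2$ such that
$\{\nu(T,\cdot)>0\}$ is not contained in a countable union of locally closed
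analytic sets of dimension at most $1$. We use a series of the type introduced by
Borel \cite{Borel}.

Let $(a_l)_{l\geq1}$ be a dense sequence of distinct points of the unit disc $D$.
Put
$$\varphi:=\max\Big(0,\ 1+\sum_{l\geq1}2^{-l}\log\frac{|z-a_l|}2\Big),\qquad
W:=\big\{z\in\ov D,\ |z-a_l|\geq e^{-2^l}\mbox{ for all }l\big\}.$$
On $D$ all terms of the series are negative, so $\{\varphi>0\}\cap D\subset W$. The
mean of the series on the unit circle is $-\log2>-1$. Hence
$\{\varphi>0\}\cap D$ has positive area. Let $d_q$ be the minimum of $1/2$ and of the
mutual distances of $a_1,\ldots,a_q$. Choose numbers $\epsilon_l>0$ decreasing so
fast that $g:=\sum\epsilon_l/(z-a_l)$ and its partial sums $g_q$ satisfy
$|g-g_q|\leq d_q^{\,q^2}$ on $W$ for all $q\geq1$. Let $T$ be the current given by
Lemma 4.

Suppose that $\{\nu(T,\cdot)>0\}$ is covered by countably many analytic sets of
dimension at most $1$. Each of them is a countable union of points, vertical discs
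and holomorphic graphs. So there are a disc $D'\subset D$, a bounded holomorphic
function $f$ on $D'$ and a compact set $Z\subset W\cap D'$ of positive area such
that $f=g$ on $Z$. The functions
$$H_q:=(f-g_q)\prod_{l\leq q}(z-a_l)$$
are holomorphic on $D'$. They satisfy $|H_q|\leq C2^q$ on $D'$ and
$|H_q|\leq2^qd_q^{\,q^2}$ on $Z$, for some $C\geq1$. Fix a point $a_l\in D'$. By the
two-constants theorem, there is $\theta>0$ such that for all $q\geq l$,
$$\epsilon_l\,d_q^{\,q}\leq|H_q(a_l)|\leq C2^qd_q^{\,\theta q^2}.$$
Since $d_q\leq1/2$, this is impossible for large $q$.

For any $1\leq p\leq n-1$, the product of $T$ with
$[\C^{p-1}\times\{0\}]$ gives an example of bidimension $(p,p)$ in a domain of
$\C^n$. Indeed, the generic slices $\C^2\times\{{\rm point}\}$ of an analytic set of
dimension at most $p$ in $\C^2\times\C^{p-1}$ have dimension at most $1$.
\end{example}

\begin{example}\rm
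We now answer the question at the end of \cite{Dinh}. We construct a positive
pluriharmonic current $T$ on $\C\times\{|w|<1\}$ whose Lelong numbers are all either
$0$ or at least $1$, and for which $\{\nu(T,\cdot)>0\}$ is not analytic.

Put $Y:=\{w=0\}$. For $q\geq1$, put $b_q:=2^{-q}$, $r_q:=e^{-4^q}$ and
$x_q:=(b_q,r_q)$. The lines
$$L_{q,\theta}:=\{z=b_q+e^{i\theta}(r_q-w)\}$$
pass through $x_q$ and meet $Y$ along the circle $|z-b_q|=r_q$. Let $\sigma_q$ be
the uniform probability measure on this circle. The positive current
$$T_q:=\frac1{2\pi}\int_0^{2\pi}(-\log|w|)\,[L_{q,\theta}]\,\d\theta$$
satisfies $\ddc T_q=-\sigma_q$. Define
$$h(z):=3+\sum_{q\geq1}4^{-q}\log\max(|z-b_q|,r_q),\qquad
T:=h[Y]+\sum_{q\geq1}4^{-q}T_q.$$
The discs $|z-b_q|<2^{-q-2}$ are disjoint. The $q$-th term of the series defining
$h$ is at least $-1$ everywhere, and at least $-4^{-q}(q+2)\log2$ outside the $q$-th
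disc. Since $\sum4^{-q}(q+2)\log2<1$, we get $h\geq1$. As
$\ddc(h[Y])=\sum4^{-q}\sigma_q$, the current $T$ is positive and pluriharmonic.

On $Y$ we have $\nu(T,\cdot)\geq h\geq1$. At a point $x\notin Y$, the mass ratios of
the $T_q$ on small balls are bounded uniformly in $q$. So
$\nu(T,x)=\sum4^{-q}\nu(T_q,x)$. We have $\nu(T_q,x_q)=4^q$. If $x\not=x_q$, at most
one of the lines $L_{q,\theta}$ contains $x$, and $\nu(T_q,x)=0$. Therefore
$$\{\nu(T,\cdot)>0\}=\{\nu(T,\cdot)\geq1\}=Y\cup\{x_1,x_2,\ldots\}.$$
The isolated points $x_q$ converge to the origin, so this set is not analytic.
\end{example}

\section{Further remarks}

Example 2 shows that the families in Theorem 1 need not be locally finite, even
inside a closed level set $\{\nu(T,\cdot)\geq c\}$ with $c>0$. Example 1 shows that
the Lelong numbers of a pluriharmonic current cannot always be bounded from above,
even locally, by those of a positive closed current. On compact K\"ahler manifolds
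such a bound does hold, and it is the main step in \cite{DNN}.

Theorem 2 concerns graphs over one variable. We have not proved that every fine
analytic set of dimension $k\geq2$ occurs. The proof of Lemma 4 uses uniform
approximation by holomorphic maps on fine neighbourhoods. In several variables this
is the strong notion of plurifine holomorphy of \cite{EFW}, which is a priori more
restrictive than Definition 1. It would be interesting to know whether the
functions $P_f$ of Lemma 2 always have this stronger property.

\end{document}
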